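# A short proof of the large-$N$ expansion for mean field models with Coulomb gas interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot, Guionnet and Kozlowski expanded to all orders the partition function of a one-dimensional log-gas with analytic $r$-body interactions, for any $\beta>0$, any number of cuts, and soft or hard edges. We give a short, self-contained proof of their theorem. Its probabilistic input is a qualitative localisation estimate and integration by parts. The only partition functions taken as known are Selberg's integrals.

## 1 Introduction

The purpose of this article is to give an elementary derivation of the large-$N$ expansion for $N$ particles on the line which repel logarithmically and also interact through a mean field.

With a one-body potential, these systems are the $\beta$-ensembles. If the particles condense on one segment, the free energy has an expansion in $1/N$ [APS, EM, BG1]. If they condense on several segments, a theta function appears. This was predicted in [BDE, Ey] and proved in [Sh1, BG2]. Borot, Guionnet and Kozlowski [BGK] extended the expansion to $r$-body interactions, and a theory for discrete ensembles is developed in [BGG].

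### 1.1 The model

#### 1.1.1 The unconstrained model

Let $\mathsf A\subseteq\mathbb R$ be a finite union of disjoint closed intervals, possibly unbounded, and let $\beta>0$. For a real, symmetric, continuous function $T_N$ on $\mathsf A^r$, set
$$
Z_{\mathsf A^N}=\int_{\mathsf A^N}e^{w_N(\lambda)}d\lambda,\qquad w_N(\lambda)=\beta\sum_{i<j}\ln|\lambda_i-\lambda_j|+\frac{N^{2-r}}{r!}\sum_{i_1,\dots,i_r=1}^NT_N(\lambda_{i_1},\dots,\lambda_{i_r}).\tag{1.1}
$$
We take $r\ge2$, since a one-body potential $T_N(x)$ can be replaced by $T_N(x)+T_N(y)$. The potential may be independent of $N$. In general it has a limit $T$, and we define the energy and the potential of a measure $m$ by
$$
\mathcal E[m]=-\frac\beta2\iint\ln|x-y|\,dm^{\otimes2}-\int\frac{T}{r!}\,dm^{\otimes r},\qquad U_m(x)=\beta\int\ln|x-y|\,dm(y)+\int\frac{T(x,\cdot)}{(r-1)!}\,dm^{\otimes(r-1)}.
$$
We write $\omega(x)=\ln(1+|x|)$.

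**Hypothesis 1.1.**

- **(H1) Confinement.** $T_N\to T$ locally uniformly, and $T_N(x_1,\dots,x_r)\le C-(r-1)!\,\beta'\sum_j\omega(x_j)$ for some $\beta'>\beta$.
- **(H2) Uniqueness.** $\mathcal E$ has a unique minimiser $\mu_{\rm eq}$ among probability measures on $\mathsf A$.
- **(H3) Off-criticality.** The support $\mathsf S$ of $\mu_{\rm eq}$ is a disjoint union of segments $\mathsf S_0,\dots,\mathsf S_g$. Call an edge $\alpha\in\partial\mathsf S$ *hard* if $\alpha\in\partial\mathsf A$, and *soft* otherwise. The density of $\mu_{\rm eq}$ on $\mathsf S$ is $M(x)\prod_{\rm soft}|x-\alpha|^{1/2}\prod_{\rm hard}|x-\alpha|^{-1/2}$, with $M$ analytic and positive on $\mathsf S$.
- **(H4) Analyticity.** On a fixed complex neighbourhood of $\mathsf S^r$, $T_N$ is holomorphic and has a uniform asymptotic expansion $T+\sum_{p\ge1}N^{-p}T^{[p]}$.
- **(H5) Control of large deviations.** On $\mathsf A\setminus\mathsf S$, $U_{\mu_{\rm eq}}$ is strictly smaller than its constant value on $\mathsf S$.
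- **(H6) Local strict convexity.** For every real measure $m\ne0$ on $\mathsf S$ with total mass zero and a density in $L^{3/2}$,
$$
\mathcal Q[m]:=-\iint\Big(\beta\ln|x-y|+\int\frac{T(x,y,\cdot)}{(r-2)!}\,d\mu_{\rm eq}^{\otimes(r-2)}\Big)dm(x)\,dm(y)>0 .
$$

The function $U_{\mu_{\rm eq}}$ is indeed constant on $\mathsf S$. It is continuous, and $\mathcal E$ is stationary under the variations $(1+s\varphi)\mu_{\rm eq}$ with $\varphi$ bounded and $\int\varphi\,d\mu_{\rm eq}=0$.

#### 1.1.2 The model with fixed filling fractions

Fix disjoint compact segments $\mathsf A_h\subseteq\mathsf A$, each a neighbourhood of $\mathsf S_h$ in $\mathsf A$. For $\mathbf N=(N_0,\dots,N_g)$ with sum $N$, let $Z_{\mathbf N}$ be the integral of $e^{w_N}$ over $\prod_h\mathsf A_h^{N_h}$. The filling fractions are $\epsilon=\mathbf N/N$, and $\epsilon^\star_h=\mu_{\rm eq}(\mathsf S_h)$. We regard $\epsilon$ as a point of $\mathbb R^g$ by eliminating $\epsilon_0=1-\sum_{h\ge1}\epsilon_h$.

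### 1.2 Motivation

The models (1.1) include biorthogonal ensembles, $O(n)$ models and Chern–Simons matrix integrals [BGK, §1.2]. The existing proof of their expansion is long. It requires:

- a quantitative concentration inequality for a regularised empirical measure, in function spaces adapted to $\mathcal Q$;
- the inversion of two singular integral operators;
- a bootstrap on the whole hierarchy of cumulants;
- a Lipschitz, and then a smooth, theory of the dependence on $\epsilon$.

These steps reduce the problem to multi-cut $\beta$-ensembles, for which [BG2] is invoked. The proof below inverts one operator and dispenses with the other items, including [BG2].

### 1.3 Main result

For a positive definite $g\times g$ matrix $\mathbf T$, the Siegel theta function is
$$
\Theta_{\mathbf c}(\mathbf v\,|\,\mathbf T)=\sum_{\mathbf n\in\mathbb Z^g+\mathbf c}e^{-\frac12\mathbf n\cdot\mathbf T\mathbf n+\mathbf v\cdot\mathbf n}.
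$$
It equals $1$ if $g=0$. According as $\mathsf S_h$ has no, one or two hard edges, put
$$
\gamma_h=\frac{3+\beta/2+2/\beta}{12},\qquad\frac{\beta/2+2/\beta}{6},\qquad\frac{-1+\beta/2+2/\beta}{4},
$$
and let $\gamma=\sum_h\gamma_h-g/2$.

**Theorem 1.2.** *Assume Hypothesis 1.1. There are an open ball $\mathsf E$ centred at $\epsilon^\star$ and real-analytic functions $\epsilon\mapsto F^{[k]}_\epsilon$ on $\mathsf E$, for $k\ge-2$, such that the following holds for every $k_0\ge0$. We denote by $F^{[k],(\ell)}_\epsilon$ the tensor of $\ell$-th derivatives.*

*(i) Uniformly for $\epsilon=\mathbf N/N\in\mathsf E$,*
$$
\frac{N!}{\prod_hN_h!}\,Z_{\mathbf N}=N^{\frac\beta2N+\gamma}\exp\Big(\sum_{k=-2}^{k_0}N^{-k}F^{[k]}_\epsilon+O(N^{-k_0-1})\Big).\tag{1.2}
$$
*Moreover, $-F^{[-2]}_\epsilon$ is the minimum of $\mathcal E$ over probability measures giving mass $\epsilon_h$ to each $\mathsf A_h$, and $\mathbf T=-F^{[-2],(2)}_{\epsilon^\star}$ is positive definite.*

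*(ii) With $\mathbf v=F^{[-1],(1)}_{\epsilon^\star}$,*
$$
\begin{aligned}
Z_{\mathsf A^N}={}&N^{\frac\beta2N+\gamma}\exp\Big(\sum_{k=-2}^{k_0}N^{-k}F^{[k]}_{\epsilon^\star}+O(N^{-k_0-1})\Big)\\
&\times\Bigg\{\sum_{n\ge0}\ \sum_{\substack{\ell_i\ge1,\ k_i\ge-2,\ \ell_i+k_i\ge1\\ \sum_{i=1}^n(\ell_i+k_i)\le k_0}}\frac{N^{-\sum_i(\ell_i+k_i)}}{n!}\Big(\bigotimes_{i=1}^n\frac{F^{[k_i],(\ell_i)}_{\epsilon^\star}}{\ell_i!}\Big)\cdot\nabla_{\mathbf v}^{\otimes\sum_i\ell_i}\Bigg\}\Theta_{-N\epsilon^\star}(\mathbf v\,|\,\mathbf T).
\end{aligned}\tag{1.3}
$$

Part (ii) is Theorem 1.1 of [BGK], and part (i) identifies its coefficients. Two remarks will help in comparing the statements.

*Hypotheses.* (H5) and (H6) are not repeated in the statement of [BGK]. They correspond to Hypotheses 3.1 and 3.2 there, on which its proof relies. We need (H6) only for measures on $\mathsf S$, rather than on $\mathsf A$.

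Some such condition is necessary. Take $\mathsf A=[-2,2]$, $r=4$, and $\frac1{4!}\int T\,dm^{\otimes4}=-\beta\operatorname{Var}(m)-(\int x\,dm)^4$ for probability measures $m$. Then (H1)–(H5) hold, with $\mu_{\rm eq}$ the semicircle law. However, integration over the centre of mass gives an extra factor of order $N^{1/2}$ relative to the Gaussian ensemble.

*Normalisations.* We correct three slips in the formula of the December 2013 version of [BGK]. The multinomial coefficient must be included in (1.2), and it contributes $-g/2$ to $\gamma$. The positive matrix is $-F^{[-2],(2)}$. Finally, the condition $\ell_i+k_i>0$ applies to each $i$.

### 1.4 Method and outline

The family (1.1) is stable under analytic changes of variable. We can therefore map each cut to a Gaussian, Laguerre or Jacobi ensemble. The model becomes a product of these ensembles, tilted by a polynomial in the fluctuation field $\nu=\sum_i\delta_{x_i}-N\rho$, where $\rho$ is the new equilibrium measure.

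In these coordinates the linearised Schwinger–Dyson operator is a compact perturbation of an operator which is explicit on Chebyshev polynomials. Its inverse serves three purposes.

1. With the implicit function theorem, it gives the dependence on $\epsilon$.
2. It gives an inequality of the form $\|\nu\|\le Y+C\|\nu\|^2/N$, where $Y$ has bounded moments. The qualitative estimate $\nu=o(N)$ then yields the optimal bound $\nu=O(1)$ in one step.
3. It lowers the degree of any moment of $\nu$, up to a term of order $1/N$. This gives the expansion.

Several ingredients are borrowed. Fixing the filling fractions and summing over them is the scheme of [BDE, Ey, BG2], and inversion by Fredholm theory and convexity is from [BGK]. The change of variables is due to Shcherbina [Sh2], who pointed out that it simplifies expansions for $\beta$-ensembles; see [JW] for a recent use on curves. The real-variable form of the operator and the interpolation to independent cuts appear in [BFG, Be]. Estimating moments of the defect in a loop equation, and then using stability, is the approach of [BMP] to the one-cut local law. Absorption of the quadratic term goes back to [Jo].

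Our contribution is to carry out points 1 and 2 for the general model, in a form which makes the machinery listed in §1.2 unnecessary.

Section 2 proves the localisation estimate. Section 3 constructs the change of variables and inverts the operator. Section 4 derives the Schwinger–Dyson equations, and Section 5 solves them. Sections 6 and 7 prove the two parts of Theorem 1.2. The appendix treats the Selberg integrals.

### 1.5 Notations and basic facts

We write $m(f)=\int f\,dm$, and $\zeta_\#m$ for the image of $m$ under $\zeta$. The empirical probability measure of the particles is $L_N$. Positive constants $c,C$ may change from line to line. We use the following classical facts [ST, Tr].

- A compactly supported measure with a density in $L^{3/2}$ has a continuous logarithmic potential. If it is positive, it has finite entropy.
- The energy $-\iint\ln|x-y|\,dm^{\otimes2}$ is strictly positive when $m\ne0$ is the difference of two compactly supported positive measures of finite energy and equal mass. In particular, it is convex on such positive measures of a given mass.
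- If $\mu$ has compact support and a density in $L^{3/2}$, $\varphi$ is Lipschitz, and $\varphi\mu$ has a bounded density, then antisymmetry of the Hilbert transform gives
$$
\frac12\iint\frac{\varphi(x)-\varphi(y)}{x-y}\,d\mu^{\otimes2}=\int\varphi(x)\Big({\rm p.v.}\!\int\frac{d\mu(y)}{x-y}\Big)d\mu(x).\tag{1.4}
$$
- For $k\ge1$ and $|u|<1$, the Chebyshev polynomials $\mathsf t_k,\mathsf u_k$ of the first and second kinds satisfy
$$
{\rm p.v.}\!\int_{-1}^1\frac{\mathsf u_{k-1}(v)\sqrt{1-v^2}}{\pi(u-v)}\,dv=\mathsf t_k(u),\qquad\int_{-1}^1\frac{\mathsf t_k(u)-\mathsf t_k(v)}{u-v}\frac{dv}{\pi\sqrt{1-v^2}}=\mathsf u_{k-1}(u).\tag{1.5}
$$
- On the ellipse $\{\cos\theta:|\operatorname{Im}\theta|<s\}$ we have $|\mathsf t_k|\le e^{sk}$. A bounded holomorphic function there has a locally uniformly convergent expansion $f=\sum_kf_k\mathsf t_k$, with $|f_k|\le2e^{-sk}\sup|f|$. The same holds in several variables, one variable at a time.

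## 2 Localisation around the equilibrium measure

One statement covers all the models we shall meet. Let $\mathsf D$ be a finite union of closed intervals, partitioned into finitely many closed sets $\mathsf D_p$. Let $T_N\to T$ satisfy (H1) on $\mathsf D$. Give each label $i$ a type $p(i)$, so that the proportion of labels of type $p$ tends to $\epsilon_p>0$. Let $\mathbb P$ be the probability measure with density $e^{w_N}/Z$ on $\prod_i\mathsf D_{p(i)}$. Here $N$ may tend to infinity along any sequence.

**Proposition 2.1.** *Suppose that $\mathcal E$ has a unique minimiser $\mu$ among probability measures with masses $\epsilon_p$ on the $\mathsf D_p$, and that $\mu$ has compact support and a density in $L^{3/2}$. Suppose that $U_\mu$ equals a constant $C_p$ on $\mathsf D_p\cap\operatorname{supp}\mu$, and is smaller than $C_p$ on the rest of $\mathsf D_p$.*

*Then $N^{-2}\ln Z\to-\mathcal E[\mu]$. For every weak neighbourhood $\mathcal U$ of $\mu$ and every neighbourhood $\mathsf D'$ of $\operatorname{supp}\mu$ in $\mathsf D$, there is $c>0$ such that, for large $N$,*
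$$
\mathbb P\big[L_N\in\mathcal U\text{ and }\lambda_i\in\mathsf D'\text{ for all }i\big]\ge1-e^{-cN}.
$$

**Proof.** We may take $\mathcal U$ open and as small as we wish, and $\mathsf D'$ compact. Put $\mu_p=\mu|_{\mathsf D_p}/\epsilon_p$.

*The empirical measure.* We argue as in [BAG]. Jensen's inequality with respect to $\bigotimes_i\mu_{p(i)}$ gives
$$
\ln Z\ge-N^2\mathcal E[\mu]-o(N^2).\tag{2.1}
$$
For the upper bound, set
$$
\mathfrak a(x,y)=\omega(x)+\omega(y)-\ln|x-y|\ge0,\qquad\mathfrak b_N=-\frac{T_N}{r!}-\frac\beta r\sum_j\omega(x_j)\ge-C+c\sum_j\omega(x_j).
$$
With $\mathfrak b=\lim\mathfrak b_N$, we have $\mathcal E[m]=\frac\beta2m^{\otimes2}(\mathfrak a)+m^{\otimes r}(\mathfrak b)$. This is also the meaning of $\mathcal E[m]$ when $m$ has unbounded support. From (1.1),
$$
w_N\le-N^2\mathcal E_N-2\sum_i\omega(\lambda_i),\qquad\mathcal E_N:=\frac\beta{2N^2}\sum_{i\ne j}\mathfrak a(\lambda_i,\lambda_j)+L_N^{\otimes r}(\mathfrak b_N)-\frac2NL_N(\omega).
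$$
If $\mathcal E_N$ is bounded above along a sequence of configurations, then $L_N(\omega)$ is bounded, so $L_N$ is tight. If $L_N\to m$ along a subsequence, then $m(\mathsf D_p)=\epsilon_p$ and $\mathcal E[m]\le\liminf\mathcal E_N$ along it. To see the inequality, truncate $\mathfrak a$ and $\mathfrak b_N$ at a height $H$, restore the diagonal at a cost $O(H/N)$, and let $N\to\infty$ and then $H\to\infty$.

Hence $\liminf_N\inf_\lambda\mathcal E_N\ge\mathcal E[\mu]$. By uniqueness of the minimiser, the inequality is strict when the infimum is restricted to $L_N\notin\mathcal U$. Since $e^{-2\omega}$ is integrable, this and (2.1) give the limit of $N^{-2}\ln Z$, and $\mathbb P[L_N\notin\mathcal U]\le e^{-cN^2}$.

*Outliers.* We move all the outliers back at once. Fix a set $J$ of $k\ge1$ labels. Freeze the other particles in $\mathsf D'$, and let $m=N^{-1}\sum_{i\notin J}\delta_{\lambda_i}$. Sorting the terms of (1.1) by the number of their indices that lie in $J$ gives
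$$
w_N=w'+N\sum_{i\in J}U^N_m(\lambda_i)+w''.
$$
Here $w'$ depends only on the frozen particles, $U_m^N$ is $U_m$ with $T_N$ in place of $T$, and $w''$ collects the terms with at least two indices in $J$. We have $w''\le Ck\sum_{i\in J}(1+\omega(\lambda_i))$. The mean of $w''$ under $\bigotimes_{i\in J}\mu_{p(i)}$ is at least $-Ck^2$.

There is $c>0$ such that, for large $N$ and for $m$ in a small weak neighbourhood $\mathcal V$ of $\mu$ among positive measures on $\mathsf D'$,
$$
\mu_p(U_m^N)\ge C_p-c,\qquad U_m^N\le C_p-4c(1+\omega)\quad\text{on }\mathsf D_p\setminus\mathsf D'.
$$
The first bound holds because the logarithmic potential of $\mu_p$ is continuous. For large $|x|$, the second follows from $U_m^N(x)\le C+(\beta-\beta'm(1)^{r-1})\,\omega(x)$. On bounded sets, it follows from the upper semicontinuity of $(x,m)\mapsto U_m(x)$ and the assumption on $U_\mu$.

Shrink $\mathcal V$ so that $k/N=1-m(1)$ is small. Integrate over $(\lambda_i)_{i\in J}$, using Jensen's inequality for the lower bound. For large $N$,
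$$
\int_{\prod_J(\mathsf D_{p(i)}\setminus\mathsf D')}e^{w_N}\le e^{w'+N\sum_J(C_{p(i)}-3c)},\qquad\int_{\prod_J\mathsf D_{p(i)}}e^{w_N}\ge e^{w'+N\sum_J(C_{p(i)}-2c)}.
$$
If $\mathcal U$ is small, $L_N\in\mathcal U$ implies $L_N|_{\mathsf D'}\in\mathcal V$. So the probability that $L_N\in\mathcal U$ and that $J$ is exactly the set of outliers is at most $e^{-cNk}$. The sum over $J\ne\emptyset$ is at most $(1+e^{-cN})^N-1$. $\square$

## 3 Transport of the equilibrium measure

### 3.1 The reference ensembles

Let $\mathsf I_h=[4h-1,4h+1]$ and $\mathsf I=\bigcup_h\mathsf I_h$. Near $\mathsf I_h$ we use the coordinate $u=x-4h$. An edge of $\mathsf I_h$ is called hard or soft like the corresponding edge of $\mathsf S_h$. Let $\sigma_h$ be the one of $1$, $1\pm u$, $1-u^2$ which vanishes exactly at the hard edges. Define a probability measure on $\mathsf I_h$ by
$$
d\rho_h=\frac{\kappa_h}{\pi}\frac{\sqrt{1-u^2}}{\sigma_h}\,du,\qquad\kappa_h=2\text{ if }\sigma_h=1,\quad\kappa_h=1\text{ otherwise}.
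$$
These are the semicircle, Marchenko–Pastur and arcsine laws.

On $\mathsf I_h$, the potential $\beta\int\ln|x-y|\,d\rho_h(y)$ agrees with a polynomial $V_h$. Up to a constant, $V_h$ is $\beta u^2$, $\pm\beta u$ or $0$ respectively. Beyond a soft edge, the potential is strictly smaller than $V_h$. Thus $\rho_h$ is the unique equilibrium measure of the Gaussian, Laguerre or Jacobi ensemble
$$
Z_h(n)=\int_{\{\sigma_h\ge0\}^n}\prod_{i<j}|x_i-x_j|^\beta\,e^{-n\sum_iV_h(x_i)}\,dx,\tag{3.1}
$$
and Proposition 2.1 applies to this ensemble. Put $\rho_\epsilon=\sum_h\epsilon_h\rho_h$, and let $V_\epsilon=\epsilon_hV_h$ near $\mathsf I_h$.

**Lemma 3.1.** *The map $\zeta_\star$ which sends each $\mathsf I_h$ increasingly onto $\mathsf S_h$, and $\rho_{\epsilon^\star}$ to $\mu_{\rm eq}$, is analytic near $\mathsf I$ and has a positive derivative.*

**Proof.** The map is one distribution function followed by the inverse of another, so the claim is clear in the interior. By (H3), both distribution functions, measured from an edge, have the form $d^{\,\theta}f(d)$. Here $d$ is the distance to the edge, $f$ is analytic and positive, and $\theta\in\{1/2,3/2\}$ is the same for both. Their powers $1/\theta$ are therefore analytic local coordinates, and $\zeta_\star$ is the transition map between them. $\square$

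Write $x\sim y$ when $x$ and $y$ are near the same $\mathsf I_h$. Let $\mathcal Df(x,y)=\frac{f(x)-f(y)}{x-y}$ if $x\sim y$, and $\mathcal Df(x,y)=0$ otherwise.

For $\zeta$ close to $\zeta_\star$, let $T^\zeta$ be $T$ composed with $\zeta$ in each variable. Let $\Lambda_\zeta(x,y)$ be $\ln\mathcal D\zeta(x,y)$ if $x\sim y$, and the analytic continuation of $\ln|\zeta(x)-\zeta(y)|$ otherwise. Define the holomorphic functions
$$
\begin{aligned}
\Phi(\epsilon,\zeta)(x)&=V_\epsilon(x)+\beta\int\Lambda_\zeta(x,y)\,d\rho_\epsilon(y)+\int\frac{T^\zeta(x,\cdot)}{(r-1)!}\,d\rho_\epsilon^{\otimes(r-1)},\\
\tau(x,y)&=\beta\Lambda_\zeta(x,y)+\int\frac{T^\zeta(x,y,\cdot)}{(r-2)!}\,d\rho_\epsilon^{\otimes(r-2)}.
\end{aligned}
$$
For real $\epsilon$ and $\zeta$,
$$
\Phi(\epsilon,\zeta)=U_{\zeta_\#\rho_\epsilon}\circ\zeta\quad\text{on }\mathsf I.\tag{3.2}
$$
In particular, $\Phi(\epsilon^\star,\zeta_\star)$ is locally constant.

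For $0<s<1$, let $\Omega_s$ be the disjoint union of the ellipses $\{4h+\cos\theta:|\operatorname{Im}\theta|<s\}$. Write $|f|_s$ for the supremum norm on $\Omega_s$ or its powers. Let $\mathscr H_s$ be the Banach space of bounded holomorphic functions on $\Omega_s$, and $\mathscr V_s$ the subspace of those vanishing at the hard edges. Let $\dot{\mathscr H}_s$ be the quotient of $\mathscr H_s$ by the locally constant functions.

Fix $\eta>0$ so small that $\zeta_\star$, $1/\zeta_\star'$ and $\Lambda_{\zeta_\star}$ are holomorphic near $\overline\Omega_{5\eta}$ in each variable, and that $\zeta_\star(\overline\Omega_{5\eta})^r$ lies in the open neighbourhood of (H4).

### 3.2 The master operator

For $\psi\in\mathscr V_s$, set
$$
\Xi_t\psi(x)=\beta\int\mathcal D\psi(x,y)\,d\rho_\epsilon(y)-V_\epsilon'(x)\psi(x)+t\int\partial_y\tau(x,y)\,\psi(y)\,d\rho_\epsilon(y).\tag{3.3}
$$
The density of $\psi\rho_\epsilon$ is $\sqrt{1-u^2}$ times an analytic function. Hence $m_\psi=-(\psi\rho_\epsilon)'$ is a measure with a density in $L^{3/2}$ and with mass zero on each $\mathsf I_h$.

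Inside $\mathsf I_h$ we have $V'_\epsilon(x)=\beta\,{\rm p.v.}\!\int_{\mathsf I_h}\frac{d\rho_\epsilon(y)}{x-y}$. Using this, and then integrating by parts, we find for such $x$
$$
\Xi_0\psi(x)=-\beta\,{\rm p.v.}\!\int_{\mathsf I_h}\frac{\psi(y)\,d\rho_\epsilon(y)}{x-y},\qquad\Xi_t\psi(x)=\int K_t(x,y)\,dm_\psi(y),\tag{3.4}
$$
where $K_t=\beta\mathbf 1_{x\sim y}\ln|x-y|+t\tau$. At $(\epsilon,\zeta)=(\epsilon^\star,\zeta_\star)$, the definitions give
$$
-\iint K_1\,dm^{\otimes2}=\mathcal Q[(\zeta_\star)_\#m].\tag{3.5}
$$

**Lemma 3.2.** *At $(\epsilon^\star,\zeta_\star)$, the operator $\Xi_t:\mathscr V_s\to\dot{\mathscr H}_s$ is an isomorphism for all $t\in[0,1]$ and $0<s\le5\eta$.*

**Proof.** By (1.5) and (3.4), $\Xi_0$ maps $\sigma_h\mathsf u_{k-1}$ to $-\beta\epsilon_h\kappa_h\mathsf t_k$ on the $h$-th component. Its inverse there is
$$
\Xi_0^{-1}f(x)=-\frac{\sigma_h}{\beta\epsilon_h\kappa_h}\int_{-1}^1\mathcal Df(x,4h+v)\frac{dv}{\pi\sqrt{1-v^2}}.
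$$
Indeed, both operators are bounded, because $|\mathcal Df|\le C|f|_s$ on $\Omega_s\times\mathsf I$ by the maximum principle. They are mutually inverse on polynomials by (1.5), and hence on all functions by approximation on smaller ellipses.

The operator $\Xi_t-\Xi_0$ is compact by Montel's theorem, since $\tau$ is holomorphic beyond $\overline\Omega_s^{\,2}$. By the Fredholm alternative, it remains to prove injectivity. Suppose that $\Xi_t\psi$ is locally constant. Taking real and imaginary parts, we may assume that $\psi$ is real on $\mathsf I$. Integrating (3.4) against $m_\psi$ gives
$$
0=(1-t)\Big(-\iint K_0\,dm_\psi^{\otimes2}\Big)+t\,\mathcal Q[(\zeta_\star)_\#m_\psi].
$$
If $m_\psi\ne0$, both quadratic forms are positive, by §1.5 and (H6). So $m_\psi=0$. Since $\psi\rho_\epsilon$ vanishes at the edges, $\psi=0$. $\square$

### 3.3 Dependence on the filling fractions

**Proposition 3.3.** *For complex $\epsilon$ near $\epsilon^\star$, there is $\zeta_\epsilon\in\zeta_\star+\mathscr V_{5\eta}$ such that $\Phi(\epsilon,\zeta_\epsilon)$ is locally constant. It is holomorphic in $\epsilon$, real for real $\epsilon$, and equal to $\zeta_\star$ at $\epsilon^\star$. If $\mu^\epsilon=(\zeta_\epsilon)_\#\rho_\epsilon$, then $\epsilon\mapsto\mathcal E[\mu^\epsilon]$ has zero gradient and a positive definite Hessian at $\epsilon^\star$.*

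**Proof.** The bound on $\mathcal D$ just used shows that $\Phi$ is holomorphic from a neighbourhood of $(\epsilon^\star,\zeta_\star)$ in $\mathbb C^g\times(\zeta_\star+\mathscr V_{5\eta})$ to $\mathscr H_{5\eta}$. At this point, its derivative in $\zeta$ in the direction $\zeta_\star'\psi$, evaluated inside $\mathsf I$, is
$$
\zeta_\star'(x)\psi(x)\,U'_{\mu_{\rm eq}}(\zeta_\star(x))+{\rm p.v.}\!\int\partial_yK_1(x,y)\,\psi(y)\,d\rho_{\epsilon^\star}(y)=0+\Xi_1\psi(x).
$$
By analytic continuation, the derivative equals $\Xi_1\psi$ on $\Omega_{5\eta}$. Lemma 3.2 and the holomorphic implicit function theorem in $\dot{\mathscr H}_{5\eta}$ give $\zeta_\epsilon$. Local uniqueness shows that it is real for real $\epsilon$.

The gradient vanishes because $\mu^{\epsilon^\star}=\mu_{\rm eq}$ minimises $\mathcal E$. Let $C_h(\epsilon)$ be the value of $\Phi(\epsilon,\zeta_\epsilon)$ on $\mathsf I_h$. Let a dot denote differentiation along a line through $\epsilon^\star$, with direction $\dot\epsilon\ne0$ and $\sum_{h=0}^g\dot\epsilon_h=0$. By (1.4) and (3.2),
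$$
-\dot{\mathcal E}=\sum_h\dot\epsilon_hC_h+\int\dot\zeta_\epsilon\cdot(U'_{\mu^\epsilon}\circ\zeta_\epsilon)\,d\rho_\epsilon=\sum_h\dot\epsilon_hC_h .
$$
At $\epsilon^\star$, write $\dot\zeta_\epsilon=\zeta_\star'\psi$ and $m=\sum_h\dot\epsilon_h\rho_h+m_\psi$. Differentiating $\Phi(\epsilon,\zeta_\epsilon)=C_h(\epsilon)$ gives $\int K_1(x,y)\,dm(y)=\dot C_h$ on $\mathsf I_h$. Since $m(\mathsf I_h)=\dot\epsilon_h$, the measure $m$ is non-zero and has total mass zero. By (3.5) and (H6),
$$
\ddot{\mathcal E}=-\sum_h\dot\epsilon_h\dot C_h=\mathcal Q[(\zeta_\star)_\#m]>0.\qquad\square
$$

From now on, $\tau$ and $\Xi_t$ are evaluated at $(\epsilon,\zeta_\epsilon)$. For $\epsilon$ near $\epsilon^\star$, $\tau$ is holomorphic near $\overline\Omega_{4\eta}^{\,2}$. Invertibility is an open condition, so $\Xi_t^{-1}:\dot{\mathscr H}_{4\eta}\to\mathscr V_{4\eta}$ exists and is holomorphic for $(t,\epsilon)$ in a complex neighbourhood $\mathsf W$ of $[0,1]\times\{\epsilon^\star\}$.

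For $s\le4\eta$, the operator $\Xi_t-\Xi_0$ maps $\mathscr V_s$ boundedly into $\mathscr H_{4\eta}$. Therefore the right-hand side of
$$
\Xi_t^{-1}=\Xi_0^{-1}-\Xi_t^{-1}(\Xi_t-\Xi_0)\Xi_0^{-1}\tag{3.6}
$$
extends $\Xi_t^{-1}$ to a bounded right inverse $\dot{\mathscr H}_s\to\mathscr V_s$. These extensions agree with one another, and are holomorphic on the same set $\mathsf W$.

## 4 Schwinger–Dyson equations

### 4.1 Observables

Let $\mathsf B_h$ be $\mathsf I_h$ slightly lengthened at its soft edges, and $\mathsf B=\bigcup_h\mathsf B_h$. We require that $\mathsf B\subset\Omega_{\eta/2}$, and that $\zeta_\star(\mathsf B_h)$ lie in the interior of $\mathsf A_h$ relative to $\mathsf A$. For real $\epsilon$ near $\epsilon^\star$, $\zeta_\epsilon$ is then increasing on $\mathsf B_h$. Its image lies in $\mathsf A_h$ and contains a fixed neighbourhood of $\mathsf S_h$ in $\mathsf A$.

For $x\in\prod_h\mathsf B_h^{N_h}$ and $\epsilon=\mathbf N/N$, put
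$$
\nu=\sum_i\delta_{x_i}-N\rho_\epsilon .
$$
This measure annihilates locally constant functions. Let $e_{h,k}$ equal $\mathsf t_k(x-4h)$ on the $h$-th ellipse and $0$ on the others. For $s\ge\eta$, define
$$
\|\nu\|_s=\sum_{h,k}e^{-sk}|\nu(e_{h,k})| .
$$
Since $|e_{h,k}|\le e^{\eta k/2}$ on $\mathsf B$, we have $\|\nu\|_s\le CN$. For the same reason, $\|\nu\|_s=o(N)$ if $L_N\to\rho_{\epsilon^\star}$ weakly. The Cauchy–Schwarz inequality gives
$$
\|\nu\|_{2\eta}^2\le\|\nu\|_\eta\,\|\nu\|_{3\eta}.\tag{4.1}
$$
Chebyshev expansion gives $|\nu^{\otimes n}(f)|\le2^n|f|_s\|\nu\|_s^n$ for $f$ holomorphic on $\Omega_s^n$. Hence
$$
|N^{-j}\nu^{\otimes n}(f)|\le C|f|_s(1+\|\nu\|_s)^d\qquad\text{if }j,d\ge0\text{ and }n-j\le d.\tag{4.2}
$$

**Definition 4.1.** A *symbol* is a sequence $f=f_N$ of holomorphic functions on $\Omega_{4\eta}^n\times\mathsf W$ which has an asymptotic expansion $\sum_{p\ge0}N^{-p}f^{[p]}$, uniformly on compact sets. It is *scalar* if $n=0$. An *observable* is a finite sum of terms $N^{-j}\nu^{\otimes n}(f)$, with $j\ge0$ and $f$ a symbol. Its *weight* is the largest value of $n-j$ in the sum.

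Symbols are stable under products, derivatives, divided differences, identification of variables and integration against $\rho_\epsilon$. By (3.6), they are also stable under $\Xi_t^{-1}$ acting on one variable.

### 4.2 The interpolating model

On $\prod_h\mathsf B_h^{N_h}$, consider the reference weight and the transported weight
$$
w^0=\beta\sum_{i<j,\ x_i\sim x_j}\ln|x_i-x_j|-N\sum_iV_\epsilon(x_i),\qquad w^1=w_N(\zeta_\epsilon(x_1),\dots,\zeta_\epsilon(x_N))+\sum_i\ln\zeta'_\epsilon(x_i).
$$
The energy associated with $w^0$ is $\mathcal E^0[m]=m(V_\epsilon)-\frac12\iint K_0\,dm^{\otimes2}$. The difference of the weights is
$$
w^1-w^0=N^2\Big(L_N(V_\epsilon)+\frac\beta2L_N^{\otimes2}(\Lambda_{\zeta_\epsilon})+\frac1{r!}L_N^{\otimes r}(T_N^{\zeta_\epsilon})\Big)+N\Big(1-\frac\beta2\Big)L_N(\ln\zeta_\epsilon').
$$
Substitute $L_N=\rho_\epsilon+\nu/N$, and note that $N(T_N^{\zeta_\epsilon}-T^{\zeta_\epsilon})$ is a symbol by (H4). The leading term linear in $\nu$ is $N\nu(\Phi(\epsilon,\zeta_\epsilon))$, which vanishes by Proposition 3.3. Therefore
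$$
w^1-w^0=N^2a_N(\epsilon)+G,\qquad G=\nu(\phi)+\tfrac12\nu^{\otimes2}(\tau)+N^{-1}G_1.\tag{4.3}
$$
Here $\phi$ is a symbol, $G_1$ is an observable of weight at most $3$, and $a_N$ is a scalar symbol with leading term $\mathcal E^0[\rho_\epsilon]-\mathcal E[\mu^\epsilon]$.

For $t\in[0,1]$, let $\mathbb P_t$ be the probability measure on $\prod_h\mathsf B_h^{N_h}$ with density proportional to $e^{w^0+tG}$. Let $\mathbb E_t$ be its expectation.

**Lemma 4.2.** *Let $\delta>0$, and let $\mathsf B'$ be a neighbourhood of $\mathsf I$ in $\mathsf B$. There is $c>0$ such that, uniformly for $N\ge1/c$, $|\epsilon-\epsilon^\star|\le c$ and $t\in[0,1]$,*
$$
\mathbb P_t\big[\|\nu\|_\eta\le\delta N\text{ and }x_i\in\mathsf B'\text{ for all }i\big]\ge1-e^{-cN},\tag{4.4}
$$
$$
\ln Z_{\mathbf N}=\sum_h\ln Z_h(N_h)+N^2a_N(\epsilon)+\int_0^1\mathbb E_t[G]\,dt+O(e^{-cN}).\tag{4.5}
$$

**Proof.** Arguing by contradiction, it suffices to prove the exponential bounds along sequences with $N\to\infty$, $\epsilon\to\epsilon^\star$ and $t\to t_0$.

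The weight $(1-t)w^0+tw^1$ has the form (1.1) on $\mathsf B$, with a uniformly convergent potential. Indeed, $\ln|x-y|$ is continuous between distinct $\mathsf B_h$, and terms with fewer than $r$ bodies can be written as $r$-body terms. The limiting energy is
$$
(1-t_0)\,\mathcal E^0[m]+t_0\,\mathcal E[(\zeta_\star)_\#m].
$$
Among measures with masses $\epsilon^\star$, each of the two energies has $\rho_{\epsilon^\star}$ as its unique minimiser. Each of the two potentials is constant on $\mathsf I_h$ and strictly smaller on $\mathsf B_h\setminus\mathsf I_h$, by §3.1 and (H5). Both properties pass to the convex combination, so Proposition 2.1 gives (4.4).

Next apply Proposition 2.1 to the model $Z_{\mathbf N}$ and to the ensembles (3.1), recalling that $NV_\epsilon=N_hV_h$. Up to factors $1+O(e^{-cN})$, it gives $Z_{\mathbf N}=\int e^{w^1}$ and $\prod_hZ_h(N_h)=\int e^{w^0}$. Since $\partial_t\ln\int e^{w^0+tG}=\mathbb E_t[G]$, (4.5) follows from (4.3). $\square$

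### 4.3 Integration by parts

For a $C^1$ vector field $v=(v_i)$ on $\prod_h\mathsf B_h^{N_h}$, set
$$
\operatorname{Div}v=\sum_i\big(\partial_iv_i+v_i\,\partial_i(w^0+tG)\big).
$$
Suppose that $v_i=0$ whenever $x_i$ is a hard edge. Then, for $\epsilon$ near $\epsilon^\star$ and $N$ large,
$$
\big|\mathbb E_t[\operatorname{Div}v]\big|\le Ce^{-cN}\sup\Big(|\operatorname{Div}v|+\sum_i|v_i|\Big).\tag{4.6}
$$
To prove this, take a smooth $\chi:\mathsf B\to[0,1]$ which equals $1$ on a neighbourhood $\mathsf B'$ of $\mathsf I$ and vanishes at the endpoints of $\mathsf B$ other than the hard edges. Let $\tilde v=v\prod_i\chi(x_i)$. Since $\beta>0$, the density of $\mathbb P_t$ is absolutely continuous in each variable, so $\mathbb E_t[\operatorname{Div}\tilde v]=0$. The two divergences agree when all particles lie in $\mathsf B'$, and (4.4) bounds the remaining contribution.

For $\psi\in\mathscr V_s$, introduce
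$$
\partial_\psi=\frac1N\sum_i\psi(x_i)\,\partial_i,\qquad X_\psi=\operatorname{Div}\big(\psi(x_i)/N\big)_i .
$$
Since $\partial_\psi\nu(f)=\rho_\epsilon(\psi f')+N^{-1}\nu(\psi f')$, the derivation $\partial_\psi$ lowers weights by one. Symmetrising the logarithmic term gives
$$
X_\psi=\frac{\beta N}2L_N^{\otimes2}(\mathcal D\psi)-NL_N(V_\epsilon'\psi)+\Big(1-\frac\beta2\Big)L_N(\psi')+t\,\partial_\psi G .
$$
Substitute $L_N=\rho_\epsilon+\nu/N$. The term of order $N$ vanishes by (1.4), applied to each $\rho_h$. By (3.3) and (4.3), what remains is
$$
X_\psi=\nu(\Xi_t\psi)+\rho_\epsilon(q_\psi)+N^{-1}R_\psi,\tag{4.7}
$$
where
$$
q_\psi=\Big(1-\frac\beta2\Big)\psi'+t\psi\phi',\qquad R_\psi=\nu(q_\psi)+\nu^{\otimes2}\Big(\frac\beta2\mathcal D\psi+t\,\psi(x)\partial_x\tau\Big)+t\,\partial_\psi G_1 .
$$
Thus $R_\psi$, $X_\psi$ and $\partial_\psi X_\psi$ have weights at most $2$, $1$ and $0$ respectively.

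## 5 Asymptotics of moments in the fixed filling fraction model

### 5.1 The optimal bound

**Proposition 5.1.** *There is a ball $\mathsf E$ centred at $\epsilon^\star$ such that, for every $p$, $\mathbb E_t[\|\nu\|_{3\eta}^p]$ is bounded uniformly in $N$, $t\in[0,1]$ and $\epsilon\in\mathsf E$.*

**Proof.** All constants below are uniform on a fixed compact real neighbourhood of $[0,1]\times\{\epsilon^\star\}$ in $\mathsf W$, intersected with $\{0\le t\le1\}$ and chosen so that (4.6) holds. Put $s=5\eta/2$. Let $\psi\in\mathscr V_s$ be real on $\mathsf B$, with $|\psi|_s\le1$. Cauchy's estimates and (4.2) give the deterministic bounds
$$
|\rho_\epsilon(q_\psi)|\le C,\qquad|R_\psi|\le C(1+\|\nu\|_{2\eta}^2),\qquad|X_\psi|\le CN,\qquad|\partial_\psi X_\psi|\le C .
$$
The field $v_i=N^{-1}\psi(x_i)X_\psi^{2p-1}$ has
$$
\operatorname{Div}v=X_\psi^{2p}+(2p-1)X_\psi^{2p-2}\,\partial_\psi X_\psi .
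$$
So (4.6) gives $\mathbb E_t[X_\psi^{2p}]\le C_p\big(1+\mathbb E_t[X_\psi^{2p-2}]\big)$. By induction, all moments of $X_\psi$ are bounded, uniformly in such $\psi$.

Now take $\psi_{h,k}=\Xi_t^{-1}e_{h,k}$. It is real on $\mathsf B$, and $|\psi_{h,k}|_s\le Ce^{sk}$. By (4.7) and linearity in $\psi$,
$$
|\nu(e_{h,k})|\le|X_{\psi_{h,k}}|+Ce^{sk}\big(1+N^{-1}\|\nu\|_{2\eta}^2\big).
$$
Multiply by $e^{-3\eta k}$, sum over $h$ and $k$, and use (4.1):
$$
\|\nu\|_{3\eta}\le Y+C_0\frac{\|\nu\|_\eta}{N}\,\|\nu\|_{3\eta},\qquad Y=C+\sum_{h,k}e^{-3\eta k}|X_{\psi_{h,k}}| .
$$
Since $s<3\eta$, Minkowski's inequality shows that all moments of $Y$ are bounded.

Choose $\mathsf E$ so that (4.4) holds with $\delta=1/(2C_0)$. Then $\|\nu\|_{3\eta}\le2Y$ outside an event of probability at most $e^{-cN}$. On that event we use $\|\nu\|_{3\eta}\le CN$. $\square$

### 5.2 The expansion

**Proposition 5.2.** *For every observable $P$, $\mathbb E_t[P]$ has an asymptotic expansion in non-negative powers of $1/N$, uniformly on $[0,1]\times\mathsf E$. Its coefficients are holomorphic on $\mathsf W$.*

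**Proof.** By (4.2) and Proposition 5.1, every observable has a bounded expectation. It therefore suffices to find a scalar symbol $a$ and an observable $P_1$ such that
$$
\mathbb E_t[P]=a+N^{-1}\mathbb E_t[P_1]+O(e^{-cN}),\tag{5.1}
$$
and then to iterate.

By linearity we may take $P=\nu^{\otimes n}(f)$. We argue by induction on $n$, the case $n=0$ being trivial. For $y=(y_2,\dots,y_n)$, let $\psi_y=\Xi_t^{-1}f(\cdot,y)$, and consider the field
$$
v_i=\frac1N\int\psi_y(x_i)\,d\nu^{\otimes(n-1)}(y).
$$
The Leibniz rule and (4.7) give
$$
\operatorname{Div}v=P+\int\Big(\rho_\epsilon(q_{\psi_y})+\frac{R_{\psi_y}}N\Big)d\nu^{\otimes(n-1)}(y)+\sum_{j=2}^n\int\partial_{y_j}\psi_y(x)\big|_{x=y_j}\,dL_N(y_j)\prod_{l\ne j}d\nu(y_l).
$$
After substituting $L_N=\rho_\epsilon+\nu/N$, this reads $\operatorname{Div}v=P+P'+N^{-1}P''$. Here $P'$ and $P''$ are observables, and $P'$ has degree less than $n$ in $\nu$. Both $v$ and $\operatorname{Div}v$ are bounded by a power of $N$. So (4.6) and the induction hypothesis for $P'$ give (5.1). $\square$

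## 6 Partition function in the fixed filling fraction model

**Proof of Theorem 1.2 (i).** We expand each term of (4.5). The term $a_N$ is a scalar symbol. Proposition 5.2 expands $\mathbb E_t[G]$ uniformly, so that expansion can be integrated over $t$.

Lemma A.1 with $n=N\epsilon_h$ and Stirling's formula show that
$$
\sum_h\ln Z_h(N_h)-\Big(\frac\beta2N+\sum_h\gamma_h\Big)\ln N\qquad\text{and}\qquad\ln\frac{N!}{\prod_hN_h!}+\frac g2\ln N
$$
have uniform expansions in the powers $N^{-k}$, $k\ge-2$, with coefficients analytic in $\epsilon$. This proves (1.2).

By Proposition 2.1, the coefficient of $N^2$ in $\sum_h\ln Z_h(N_h)$ is $-\mathcal E^0[\rho_\epsilon]$. Adding the leading term of $a_N$ gives $F^{[-2]}_\epsilon=-\mathcal E[\mu^\epsilon]$. Proposition 3.3 then shows that $\mathbf T$ is positive definite.

It remains to check that $\mu^\epsilon$ minimises $\mathcal E$ under the constraints. Let $m$ be a probability measure of finite energy with $m(\mathsf A_h)=\epsilon_h$. If $m$ has a bounded density, Jensen's inequality as in (2.1), along a sequence $\mathbf N/N\to\epsilon$, gives $F^{[-2]}_\epsilon\ge-\mathcal E[m]$.

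In general, contract each $m|_{\mathsf A_h}$ slightly towards the midpoint of $\mathsf A_h$, and convolve it with a sufficiently narrow uniform law. The contraction changes its logarithmic self-energy by $o(1)$. The convolution does not increase it, by convexity. All other terms of $\mathcal E$ are weakly continuous. So the inequality extends to $m$, and $\mathcal E[\mu^\epsilon]\le\mathcal E[m]$. $\square$

## 7 Asymptotics in the multi-cut regime

**Proof of Theorem 1.2 (ii).** By Proposition 3.3, we may shrink $\mathsf E$ so that $F^{[-2]}_\epsilon\le F^{[-2]}_{\epsilon^\star}-c|\epsilon-\epsilon^\star|^2$ on it. Proposition 2.1, applied on $\mathsf A$ with a single type, gives
$$
Z_{\mathsf A^N}=\big(1+O(e^{-cN})\big)\sum_{\mathbf N/N\in\mathsf E}\frac{N!}{\prod_hN_h!}\,Z_{\mathbf N}.
$$
Put $\mathbf n=(N_h-N\epsilon_h^\star)_{1\le h\le g}\in\mathbb Z^g-N\epsilon^\star$. Divide each term by $N^{\frac\beta2N+\gamma}\exp\big(\sum_{k=-2}^{k_0}N^{-k}F^{[k]}_{\epsilon^\star}\big)$. By (1.2), the quotient is at most $Ce^{C|\mathbf n|-c|\mathbf n|^2}$. The terms with $|\mathbf n|>\ln N$ therefore contribute less than any power of $1/N$.

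For $|\mathbf n|\le\ln N$, Taylor's formula shows that the quotient equals
$$
e^{-\frac12\mathbf n\cdot\mathbf T\mathbf n+\mathbf v\cdot\mathbf n}\exp\Bigg(\sum_{\substack{\ell\ge1,\ k\ge-2\\1\le\ell+k\le k_0}}N^{-\ell-k}\,\frac{F^{[k],(\ell)}_{\epsilon^\star}\cdot\mathbf n^{\otimes\ell}}{\ell!}+O\Big(\frac{(1+|\mathbf n|)^{k_0+3}}{N^{k_0+1}}\Big)\Bigg).
$$
The argument of the second exponential tends to zero uniformly. Expanding that exponential to order $N^{-k_0}$ leaves an error $O(N^{-k_0-1}(1+|\mathbf n|)^C)$. Against the Gaussian factor, these errors sum to $O(N^{-k_0-1})$.

We can now extend the sum to the whole shifted lattice, at a negligible cost. Each factor $\mathbf n^{\otimes\ell}$ becomes $\nabla_{\mathbf v}^{\otimes\ell}$ acting on $\Theta_{-N\epsilon^\star}(\mathbf v\,|\,\mathbf T)$. This yields the second line of (1.3), with an additive error $O(N^{-k_0-1})$.

Finally, $\Theta_{\mathbf c}(\mathbf v\,|\,\mathbf T)$ and its derivatives in $\mathbf v$ are continuous and periodic in $\mathbf c$, and $\Theta_{\mathbf c}>0$. So the second line of (1.3) is bounded away from zero for large $N$, and the error can be moved into the exponential. $\square$

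## Appendix A. The Selberg integrals

Write $f\equiv\tilde f$ if $f(n)-\tilde f(n)$ has an asymptotic expansion $\sum_{k\ge-2}c_kn^{-k}$.

**Lemma A.1.** *We have $\ln Z_h(n)\equiv(\frac\beta2n+\gamma_h)\ln n$.*

**Proof.** Put $b=\beta/2$ and $\Pi_a(n)=\prod_{j=1}^n\Gamma(a+jb)$. Selberg's formula and its Gaussian and Laguerre limits [Fo, Chapter 4] evaluate (3.1). Up to factors $e^{c_1n^2+c_2n}$, the values for no, one and two hard edges are
$$
\frac{\Pi_1(n)}{n^{(n+bn(n-1))/2}},\qquad\frac{\Pi_1(n)\,\Pi_1(n-1)}{n^{\,n+bn(n-1)}},\qquad\frac{\Pi_1(n)\,\Pi_1(n-1)^2\,\Pi_2(n-2)}{\Pi_2(2n-2)}.
$$
Stirling's series reads
$$
\ln\Gamma(a+z)=\Big(z+a-\frac12\Big)\ln z-z+\frac{\ln2\pi}2+\frac{a^2-a+1/6}{2z}+\cdots,
$$
where the omitted terms are higher powers of $1/z$. The Euler–Maclaurin formula gives
$$
\sum_{j\le n}j\ln j\equiv\Big(\frac{n^2+n}2+\frac1{12}\Big)\ln n,\qquad\sum_{j\le n}\ln j\equiv\Big(n+\frac12\Big)\ln n,\qquad\sum_{j\le n}\frac1j\equiv\ln n,
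$$
and $\sum_{j\le n}j^{-k}\equiv0$ for the other integers $k\ge-1$. Hence $\ln\Pi_a(n)\equiv p_a(n)\ln n$, with
$$
p_a(n)=b\Big(\frac{n^2+n}2+\frac1{12}\Big)+\Big(a-\frac12\Big)\Big(n+\frac12\Big)+\frac{a^2-a+1/6}{2b}.
$$
The coefficients of $\ln n$ in the three cases are therefore
$$
\begin{aligned}
p_1(n)-\tfrac12\big(n+bn(n-1)\big)&=bn+\tfrac1{12}(3+b+b^{-1}),\\
p_1(n)+p_1(n-1)-n-bn(n-1)&=bn+\tfrac16(b+b^{-1}),\\
p_1(n)+2p_1(n-1)+p_2(n-2)-p_2(2n-2)&=bn+\tfrac14(-1+b+b^{-1}).\qquad\square
\end{aligned}
$$
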